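\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ee}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jy}{\langle y\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A sharp existence criterion and uniqueness for minimal mass blow-up solutions of an inhomogeneous NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
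We study the equation $i\partial_tu+\Delta u+k(x)|x|^{-b}|u|^{\frac{4-2b}{N}}u=0$ for all $N\ge1$ and $0<b<\min\{2,N\}$. Assuming only that $k\in C^1\cap W^{1,\infty}$ and $k(0)>0$, we give a necessary and sufficient condition on $k$ for the existence of minimal mass blow-up solutions, and we find the threshold energy above which they exist. If $k$ is smooth near the origin and $x\cdot\nabla k$ is bounded, such solutions always exist, even when $\nabla k(0)\ne0$, and the energy determines them up to a phase and a time translation.
\end{abstract}

\section{Introduction}
The object of this paper is the inhomogeneous nonlinear Schr\"odinger (INLS) equation with data in the energy space,
\begin{equation}\label{PVI}
\begin{cases}
i\partial_tu+\Delta u+k(x)|x|^{-b}|u|^{p}u=0,\quad x\in\R^N,\\
u(0)=u_0\in H^1(\R^N),
\end{cases}
\qquad p=\frac{4-2b}{N},
\end{equation}
where $N\ge1$, $0<b<\min\{2,N\}$ and $k\in C^1(\R^N)$ is real valued.

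For $k\equiv1$ the equation is mass critical. Let $Q$ be the positive radial solution of
\begin{equation}\label{GS}
-\Delta Q+Q-|x|^{-b}Q^{p+1}=0.
\end{equation}
Genoud \cite{Ge12} showed that solutions with $\|u_0\|_{L^2}<\|Q\|_{L^2}$ are global. Combet-Genoud \cite{CG16}, extending Merle \cite{Me93}, proved that the finite time blow-up solutions with $\|u_0\|_{L^2}=\|Q\|_{L^2}$ are the pseudo-conformal transforms of $e^{it}Q$, up to symmetries. For global solutions at this mass, see Liu \cite{Li26}.

For general $k$ the flow conserves the $L^2$ norm and the energy
$$
E[u]=\frac12\int|\nabla u|^2-\frac1\sigma\int k(x)|x|^{-b}|u|^\sigma,\qquad \sigma=p+2.
$$
We use the two hypotheses of Cardoso-Farah \cite{CF24}:
\begin{itemize}
\item[(H1)] $k,\nabla k\in L^\infty(\R^N)$ and $k(0)>0$;
\item[(H2)] $x\cdot\nabla k\in L^\infty(\R^N)$.
\end{itemize}
Multiplying $u$ by a constant, \emph{we assume from now on that $k(0)=1$}. Under (H1) the problem is locally well-posed in $H^1$, and $\|\nabla u(t)\|_{L^2}\to\infty$ at a finite endpoint of the existence interval; see \cite[Appendix K]{GS08} and \cite{CF24}. Solutions with $\|u_0\|_{L^2}<\|Q\|_{L^2}$ are still global \cite{CF24}. A \emph{minimal mass blow-up solution} is one with $\|u\|_{L^2}=\|Q\|_{L^2}$, defined on some interval $[t_0,T)$ and blowing up at the finite time $T$. Under (H1)-(H2), Cardoso-Farah \cite{CF24} proved that such solutions exist if $k$ is constant near the origin. They also proved that none exists if $x\cdot\nabla k<-c|x|^{1+\alpha}$ near the origin for some $\alpha\in(0,1)$. As far as we know, the remaining coefficients and the uniqueness question have not been treated.

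More is known for $b=0$. Merle \cite{Me96} obtained non-existence results. Rapha\"el-Szeftel \cite{RS11} proved existence and uniqueness above an explicit energy level, for $N=2$ and $k\in C^5$ with a non-degenerate maximum. Existence under other conditions is due to Banica-Carles-Duyckaerts \cite{BCD11}, Matsui \cite{Ma21} and Fan-Wang \cite{FW24}. In these constructions the blow-up point is a critical point of $k$, at which $k$ is twice differentiable.

Our first result settles the existence question for every $k$ satisfying (H1). Let $L_+=-\Delta+1-(p+1)|y|^{-b}Q^p$, and set
$$
m=\int|y|^2Q^2,\qquad c_*=\int y_1|y|^{-b}Q^{p+1}\,L_+^{-1}\big(y_1|y|^{-b}Q^{p+1}\big).
$$
By Lemma \ref{Lcoer} below, $c_*$ is well defined and positive. Define
\begin{equation}\label{defe}
\ee(\la)=\frac1{\sigma\la^2}\int\big(1-k(\la y)\big)|y|^{-b}Q^\sigma\,dy-\frac{c_*}2|\nabla k(0)|^2,\qquad
E_*=\limsup_{\la\downarrow0}\ee(\la)\in[-\infty,+\infty].
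\end{equation}

\begin{thm}\label{T1}
Assume (H1).
\begin{itemize}
\item[(i)] If $\|u_0\|_{L^2}=\|Q\|_{L^2}$ and $E[u_0]<E_*$, then the solution of \eqref{PVI} is global and bounded in $H^1$.
\item[(ii)] For every real $E_0>E_*$ there is a minimal mass blow-up solution $u$ with energy $E_0$. Moreover, there are $\la(t)\to0$ and $\gamma(t)\in\R$ such that, as $t$ tends to the blow-up time $T$,
\begin{equation}\label{rate}
e^{-i\gamma(t)}\la(t)^{N/2}u(t,\la(t)\,\cdot)\to Q\ \text{ in }H^1,\qquad
T-t=(1+o(1))\int_0^{\la(t)}\sqrt{\frac{m}{8(E_0-\ee(\mu))}}\,d\mu .
\end{equation}
\end{itemize}
In particular, a minimal mass blow-up solution exists if and only if
\begin{equation}\label{crit}
\limsup_{\la\downarrow0}\ \frac1{\la^2}\int\big(k(0)-k(\la y)\big)|y|^{-b}Q^\sigma\,dy<+\infty .
\end{equation}
\end{thm}

Condition \eqref{crit} involves only the mean $\bar k(r)$ of $k$ over the sphere $|x|=r$, for small $r$. It holds if $\bar k(r)\ge1-Cr^2$, and it fails if $(1-\bar k(r))/r^2\to+\infty$. These two cases cover the existence and non-existence results of \cite{CF24}, respectively, and (H2) is not needed. The first case includes every $k$ that is $C^{1,1}$ near the origin, \emph{whether or not $\nabla k(0)$ vanishes}. The reason is that $|x|^{-b}$ pins the bubble at the origin, so the linear part of $k$ acts only at second order, where it lowers the threshold.

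The blow-up rate need not be the pseudo-conformal one. If $k=1+c|x|^\alpha$ near the origin, with $c>0$ and $1<\alpha<2$, then $E_*=-\infty$, every energy occurs, and \eqref{rate} gives $\|\nabla u(t)\|_{L^2}\sim C(T-t)^{-2/(4-\alpha)}$. Rates of this kind were found for a double power equation by Le Coz-Martel-Rapha\"el \cite{LMR16}. In general $\ee(\la)$ may oscillate without bound as $\la\to0$, and Theorem \ref{T1} allows this.

For coefficients that are smooth near the origin we obtain a complete classification.

\begin{thm}\label{T2}
Assume (H1)-(H2) and that $k$ is $C^\infty$ in a neighborhood of the origin. Then
\begin{equation}\label{Esmooth}
E_*=-\frac{\Delta k(0)}{2N\sigma}\int|y|^{2-b}Q^\sigma-\frac{c_*}2|\nabla k(0)|^2,
\end{equation}
and every minimal mass blow-up solution has energy $E_0>E_*$. For each $E_0>E_*$ and $T\in\R$ there is, up to a constant phase, exactly one such solution with energy $E_0$ and blow-up time $T$. It satisfies
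$$
\lim_{t\uparrow T}(T-t)\|\nabla u(t)\|_{L^2}=\|\nabla Q\|_{L^2}\sqrt{\frac m{8(E_0-E_*)}} .
$$
\end{thm}

This is the counterpart for $b>0$ of the theorem of \cite{RS11}. It holds in every dimension, for arbitrarily small $p$, and with no condition on $\nabla k(0)$ or $\nabla^2k(0)$. For a general $C^1$ coefficient we do not prove uniqueness, and we do not decide the level $E_0=E_*$.

The existence proof follows the compactness scheme of Merle \cite{Me90} and, as in \cite{RS11,LMR16}, combines the energy with a localized virial identity. Lyapunov functionals adapted to rough coefficients appear in \cite{Ma21,FW24}. Here we cannot prescribe a law for the scale in advance. Instead we define the scale through a truncated variance and use the exact virial identity to bound the part of the energy carried by radiation. A linear corrector and Glaeser's inequality for non-negative functions control the oscillations of $\ee$. For uniqueness we pass to pseudo-conformal variables, as in Bourgain-Wang \cite{BW97} and \cite{BCD11}, and show that two solutions agree to every order. We then compare them in $L^2$, where H\"older continuity of the derivative of the nonlinearity is enough.

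Section \ref{S2} contains the notation, the linear theory and the basic expansions. Theorem \ref{T1}-(i) is proved in Section \ref{S3}, Theorem \ref{T1}-(ii) in Section \ref{S4}, and Theorem \ref{T2} in Section \ref{S5}.

\section{Notations and preliminary results}\label{S2}

We write $\|\cdot\|_2$ for the $L^2$ norm and $\|\cdot\|$ for the $H^1$ norm. The pairing $(g,h)=\Re\int g\bar h$ is also used between $H^{-1}$ and $H^1$, and derivatives of functionals are taken with respect to it. Implicit constants may depend on $N$, $b$, $k$ and the energy level, but not on time or on the scale. We set
$$
q=\min\{p,1\},\qquad f(z)=|z|^pz,\qquad \Lambda=\tfrac N2+y\cdot\nabla,\qquad D=\la\partial_\la,
$$
and $f'$ is the real differential of $f$. We fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $|y|\le1/2$ and supported in $|y|\le1$.

Let $X=L^\sigma(|y|^{-b}dy)$. The embedding $H^1\subset X$ is compact \cite[Lemma 2.1]{Ge12}. By H\"older's inequality, for $w_1,w_2$ in a bounded subset of $X$,
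\begin{equation}\label{holder}
\big\||y|^{-b}(f'(w_1)-f'(w_2))z\big\|_{X^*}\lesssim\|w_1-w_2\|_X^q\|z\|_X .
\end{equation}
The dispersive estimate $\|e^{it\Delta}g\|_X\lesssim|t|^{-2/\sigma}\|g\|_{X^*}$ holds by \cite[Lemma 5.1 and its proof]{CF24}. Since $\sigma>2$, the usual $TT^*$ argument shows that a solution of $iz_t+\Delta z=g$ on an interval $I\ni t_0$ satisfies
\begin{equation}\label{stri}
\|z\|_{L^\infty_IL^2}+\|z\|_{L^\sigma_IX}\lesssim\|z(t_0)\|_2+\|g\|_{L^{\sigma'}_IX^*}.
\end{equation}
In particular, solutions of \eqref{PVI} are unique in $L^\infty_IH^1$.

We recall the localized virial identities (see \cite{CF22} and \cite[Section 4]{CF24}). Let $\Psi$ be smooth, radial and constant near infinity, and let $\mathcal M_\Psi=\Im\int\nabla\Psi\cdot\nabla u\,\bar u$. For an $H^1$ solution, $\frac d{dt}\int\Psi|u|^2=2\mathcal M_\Psi$ and
\begin{equation}\label{virial}
\begin{split}
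\frac{d}{dt}\mathcal M_\Psi={}&2\int\nabla^2\Psi(\nabla u,\nabla\bar u)-\frac12\int\Delta^2\Psi\,|u|^2\\
&-\frac1\sigma\int\Big[\Big(p\Delta\Psi+2b\frac{x\cdot\nabla\Psi}{|x|^2}\Big)k-2\nabla\Psi\cdot\nabla k\Big]|x|^{-b}|u|^\sigma .
\end{split}
\end{equation}

For $\la\ge0$ let $K_\la(y)=k(\la y)$ and
$$
\E_\la(v)=\frac12\|\nabla v\|_2^2-\frac1\sigma\int K_\la|y|^{-b}|v|^\sigma,\qquad S_\la(v)=\E_\la(v)+\frac12\big(\|v\|_2^2-\|Q\|_2^2\big).
$$
Thus $\E_\la(\la^{N/2}u(\la\,\cdot))=\la^2E[u]$. The ground state is continuous and radially decreasing, $\E_0(Q)=0$, and the sharp Gagliardo-Nirenberg inequality gives
\begin{equation}\label{GN}
\E_0(v)\ge0\quad\text{whenever }\|v\|_2=\|Q\|_2;
\end{equation}
see \cite{GS08,Ge12}. The radial form of \eqref{GS} yields $Q\simeq\jy^{-(N-1)/2}e^{-|y|}$ and $Q'/Q\to-1$ at infinity, and $Q'=O(r^{1-b})$, $Q''=O(r^{-b})$ at zero. Hence $\Lambda Q\in H^1$. With $L_-=-\Delta+1-|y|^{-b}Q^p$ we have
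\begin{equation}\label{alg}
L_-Q=0,\qquad L_+\Lambda Q=-2Q,\qquad L_+Q=-p|y|^{-b}Q^{p+1},\qquad(\Lambda Q,|y|^2Q)=-m .
\end{equation}
For $\eps=\eps_1+i\eps_2\in H^1$ define
$$
\B(\eps)=(L_+\eps_1,\eps_1)+(L_-\eps_2,\eps_2),\qquad\Pi(\eps)=|(\eps_1,Q)|+|(\eps_1,|y|^2Q)|+|(\eps_2,Q)|.
$$

The next lemma is of a known type (see Weinstein \cite{We85} and de Bouard-Fukuizumi \cite{dBF05}). We include a proof covering all $N$ and $b$. The radial step is the argument of Chang-Gustafson-Nakanishi-Tsai \cite{CGNT}.

\begin{lemma}\label{Lcoer}
The operator $L_+:H^1\to H^{-1}$ is invertible and is positive on odd functions, and $\ker L_-=\R Q$. There are $c,C>0$ such that $\B(\eps)\ge c\|\eps\|^2-C\,\Pi(\eps)^2$ for all $\eps\in H^1$.
\end{lemma}
\begin{proof}
Both $L_\pm$ are compact perturbations of $1-\Delta:H^1\to H^{-1}$. Since $Q>0$, we have $L_-\ge0$ and $\ker L_-=\R Q$. By \eqref{GN}, $L_+\ge0$ on $Q^\perp$. Consequently
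\begin{equation}\label{null}
h\perp Q\ \text{ and }\ (L_+h,h)=0\quad\Longrightarrow\quad L_+h\in\R Q .
\end{equation}

The function $\phi=-Q'\ge0$ satisfies, for $r>0$,
$$
-\phi''-\tfrac{N-1}r\phi'+\tfrac{N-1}{r^2}\phi+\phi-(p+1)r^{-b}Q^p\phi=b\,r^{-b-1}Q^{p+1}>0,
$$
so $\phi>0$. Let $g\in C_c^\infty(\R^N\setminus\{0\})$ have zero spherical means (for $N=1$, let $g$ be odd). Poincar\'e's inequality on the sphere and the substitution $g=\phi\tilde g$ give
$$
(L_+g,g)\ge b\int|y|^{-b-1}Q^{p+1}\phi^{-1}g^2 .
$$
By density and Fatou's lemma this holds for all $g\in H^1$ with zero spherical means. Hence $L_+$ is positive on odd functions and its kernel consists of radial functions.

Suppose $g\ne0$ is in the kernel. By \eqref{alg}, $g$ is orthogonal to $Q$ and to $|y|^{-b}Q^{p+1}$, so it changes sign. If $g$ had three nodal domains, a nontrivial combination $h$ of its restrictions to two of them would satisfy the hypothesis of \eqref{null}. Since $h$ vanishes on an annulus, we would get $L_+h=0$ and then $h=0$ by ODE uniqueness. So $g$ changes sign at exactly one radius $r_0$. But then $g$ is not orthogonal to $Q\,(|y|^{-b}Q^p-r_0^{-b}Q(r_0)^p)$, a contradiction. Thus $L_+$ is invertible.

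Finally, the functions $h$ in \eqref{null} are multiples of $\Lambda Q$, and $(\Lambda Q,|y|^2Q)\neq0$. So $\B(\eps)>0$ if $\eps\ne0$ and $\Pi(\eps)=0$. Compactness upgrades this to the stated inequality.
\end{proof}

Fix $\varsigma$ with $\max\{0,1-N/2\}<\varsigma<\min\{1,2-b\}$. Let $\Y$ be the space of continuous functions $g$, smooth away from the origin, such that
$$
|g|\lesssim\jy^{j}Q,\qquad|\partial^\alpha g|\lesssim|y|^{\varsigma-|\alpha|}\jy^jQ\quad(\alpha\ne0),
$$
where $j$ may depend on $g$ and $\alpha$.

\begin{lemma}\label{Ldecay}
Let $g\in H^1$ solve $L_\pm g=G$, where $|G|\le(1+|y|^{-b})\jy^jQ$ and $j\ge0$. Then $|g|\le C\jy^{j+1}Q$ and $\|e^{|y|/2}\nabla g\|_2\le C$, with $C$ depending only on $j$ and $\|g\|$. If $G\in\Y+|y|^{-b}\Y$, then $g\in\Y$. Also $Q\in\Y$.
\end{lemma}
\begin{proof}
Since $N/b>\max\{1,N/2\}$, elliptic regularity gives $g\in W^{2,r}_{\rm loc}$ for all $1<r<N/b$, hence $g\in C^\varsigma_{\rm loc}$. As $|y|\to\infty$,
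$$
L_\pm(|y|^{j+1}Q)=(2j+2+o(1))|y|^jQ,
$$
so the maximum principle outside a large ball gives the pointwise bound. The gradient bound follows by testing the equation with truncations of $e^{|y|}g$. The bounds on higher derivatives of $g$ and of $Q$ are the rescaled interior estimates on the balls $B(y,\frac12\min\{|y|,1\})$, applied to $g-g(0)$ when $|y|\le1$.
\end{proof}

Note that $\Y\subset H^1$. It is stable under $\Lambda$, under multiplication by polynomials and by $Q^p$, and under $(g,h)\mapsto gh/Q$.

Next we introduce the first correction to $Q$. For $0<\la\le1$ let
$$
F=F_\la=(K_\la-1)|y|^{-b}Q^{p+1},\qquad F_*=\nabla k(0)\cdot y\,|y|^{-b}Q^{p+1}.
$$
The function $h=DK_\la=\la y\cdot\nabla k(\la y)$ satisfies $|h|\lesssim\la|y|$ and $Dh=y\cdot\nabla h$ in the sense of distributions. Hence $|F|+|DF|\lesssim\la|y|^{1-b}Q^{p+1}$ and
$$
D^2F=\operatorname{div}\big(h\,y|y|^{-b}Q^{p+1}\big)-h\operatorname{div}\big(y|y|^{-b}Q^{p+1}\big).
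$$
So $\la\mapsto F_\la$ is $C^2$ with values in $H^{-1}$, and $\|D^jF\|_{H^{-1}}\lesssim\la$ for $j\le2$.

Let $\mathcal O$ be the space of real $H^1$ functions orthogonal to $Q$ and $|y|^2Q$. By Lemma \ref{Lcoer} there is a unique $P=P_\la\in\mathcal O$ with $(L_+P,g)=(F,g)$ for all $g\in\mathcal O$. Put $Z=DP\in\mathcal O$. Both $L_+P-F$ and $L_+Z-DF$ are combinations of $Q$ and $|y|^2Q$ with coefficients $O(\la)$. By Lemma \ref{Ldecay},
\begin{equation}\label{PZ}
|P|+|Z|\lesssim\la\jy^3Q,\qquad\|e^{|y|/2}\nabla P\|_2+\|e^{|y|/2}\nabla Z\|_2+\|DZ\|\lesssim\la .
\end{equation}
Define
$$
a_1(\la)=-\tfrac1\sigma(F,Q),\qquad a(\la)=a_1(\la)-\tfrac12(F,P).
$$
Then $|D^ja_1|\lesssim\la$ for $j\le2$, and $Da=Da_1-(DF,P)$. As $\la\to0$ we have $F/\la\to F_*$ in $H^{-1}$. Since $L_+^{-1}F_*$ is odd, it lies in $\mathcal O$, and so $P/\la\to L_+^{-1}F_*$. By rotation invariance $(F_*,L_+^{-1}F_*)=c_*|\nabla k(0)|^2$. Therefore
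\begin{equation}\label{ae}
a(\la)=\la^2\big(\ee(\la)+o(1)\big).
\end{equation}

\begin{lemma}\label{Lexp}
Let $W=Q+P_\la+\eps$ with $\delta=\la+\|\eps\|\le1$. Then $\|S_\la'(W)\|_{H^{-1}}\lesssim\delta$ and
\begin{align}
S_\la(W)&=a(\la)+\tfrac12\B(\eps)+O\big(\la\Pi(\eps)+\delta^{2+q}\big),\label{expS}\\
(S_\la'(W),Z)&=(DF,\eps)+O\big(\la\Pi(\eps)+\delta^{2+q}\big).\label{expZ}
\end{align}
If $|h|\lesssim\min\{1,\la|y|\}$ and $h=DK_\la$ on $|y|\le\la^{-\kappa}$ for some fixed $\kappa>0$, then
\begin{equation}\label{exph}
\frac1\sigma\int h|y|^{-b}|W|^\sigma=-Da+(DF,\eps)+O(\delta^{2+q}).
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta=P+\eps=\zeta_1+i\zeta_2$. If $|h|\lesssim\min\{1,\la|y|\}$, then
$$
\int|h||y|^{-b}\Big||W|^\sigma-Q^\sigma-\sigma Q^{p+1}\zeta_1\Big|\lesssim\int|h||y|^{-b}\big(Q^p|\zeta|^2+|\zeta|^\sigma\big)\lesssim\delta^{2+q}.
$$
Together with the exponential decay of $Q$, this gives \eqref{exph}. Taking $h=K_\la-1$ and using \eqref{holder}, we get
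$$
S_\la(W)=a_1-(F,\zeta)+\tfrac12\B(\zeta)+O(\delta^{2+q}).
$$
In the same way, $S_\la'(W)=L_+\zeta_1+iL_-\zeta_2-F+O(\delta^{1+q})$ in $H^{-1}$. It remains to insert
\begin{gather*}
(L_+P,P)=(F,P),\qquad (L_+P-F,Z)=0,\\
|(L_+P-F,\eps)|+|(L_+Z-DF,\eps)|\lesssim\la\Pi(\eps).\qedhere
\end{gather*}
\end{proof}

\section{Concentration and global well-posedness}\label{S3}

A concentrated function with minimal mass is close to a rescaled ground state, and its energy is then bounded below in terms of the scale.

\begin{lemma}\label{Lmod}
Assume (H1) and let $\bar E\in\R$. If $\|u\|_2=\|Q\|_2$, $E[u]\le\bar E$ and $\|\nabla u\|_2$ is large enough, then
$$
u=e^{i\gamma}\la^{-N/2}v(\cdot/\la),\qquad v=Q+P_\la+\eps,\qquad(\eps,|y|^2Q)=(\eps,iQ)=0,
$$
where $\|\eps\|\to0$ and $\la\|\nabla u\|_2\to\|\nabla Q\|_2$ uniformly as $\|\nabla u\|_2\to\infty$. Moreover,
\begin{equation}\label{barrier}
c\|\eps\|^2\le\la^2E[u]-a(\la)+C\la^{2+q}.
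\end{equation}
Along a solution of \eqref{PVI} the parameters are $C^1$ and, with $ds/dt=\la^{-2}$,
\begin{equation}\label{modest}
|\gamma_s-1|\lesssim\la+\|\eps\|,\qquad|\la_s/\la|\lesssim\|\Im v\| .
\end{equation}
\end{lemma}
\begin{proof}
Let $u_n$ satisfy the hypotheses with $\mu_n=\|\nabla Q\|_2/\|\nabla u_n\|_2\to0$, and let $v_n=\mu_n^{N/2}u_n(\mu_n\cdot)$. This sequence is precompact in $X$, and $K_{\mu_n}\to1$ pointwise and boundedly. Hence $\E_0(v_n)=\mu_n^2E[u_n]+o(1)$. So $v_n$ has the same $L^2$ and $\dot H^1$ norms as $Q$, and $\limsup\E_0(v_n)\le0$. By \cite[Proposition 5]{CG16} (see also \cite[Proposition 2.2]{CF24}), any such sequence has a subsequence converging in $H^1$ to some $e^{i\gamma}Q$. Since $(\Lambda Q,|y|^2Q)\ne0$, the implicit function theorem gives the decomposition and the regularity of the parameters.

The mass constraint reads $2(\eps,Q)=-\|P+\eps\|_2^2$, so $\Pi(\eps)\lesssim(\la+\|\eps\|)^2$. As $S_\la(v)=\la^2E[u]$, \eqref{barrier} follows from \eqref{expS} and Lemma \ref{Lcoer}. For a solution,
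\begin{equation}\label{veq}
v_s=-iS_\la'(v)-i(\gamma_s-1)v+\frac{\la_s}\la\Lambda v .
\end{equation}
Pair this with $iQ$ and with $|y|^2Q$. The left side gives zero in both cases. We obtain \eqref{modest} because $\|S_\la'(v)\|_{H^{-1}}\lesssim\la+\|\eps\|$ and $\|\Im S_\la'(v)\|_{H^{-1}}\lesssim\|\Im v\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}-(i)]
Suppose that $\|\nabla u(t)\|_2$ is unbounded on the maximal interval. Fix $d>\|\nabla u_0\|_2$ so large that Lemma \ref{Lmod} applies whenever $\|\nabla u(t)\|_2\ge d$. There are time intervals on which $\|\nabla u(t)\|_2\ge d$, with equality at one endpoint and an arbitrarily large value at the other. By continuity, $\la(t)$ takes every sufficiently small positive value. Then \eqref{barrier} and \eqref{ae} give $E[u_0]\ge\ee(\la)-o(1)$ as $\la\to0$. Hence $E[u_0]\ge E_*$, a contradiction.
\end{proof}

\section{Existence of minimal mass blow-up solutions}\label{S4}

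In this section we assume only (H1), and we fix $E_0>E_*$. By \eqref{ae}, for small $\la$,
\begin{equation}\label{gap}
\la^2\lesssim\la^2E_0-a(\la)\lesssim\la .
\end{equation}
We construct solutions whose scale increases from an arbitrarily small value. Time is reversed at the end.

Let $\kappa=q/4$. Choose a smooth radial function $\psi$, equal to $|y|^2$ for $|y|\le1$ and constant near infinity, with $0\le\psi'(r)\le2r$ and $-\kappa/2\le\psi''(r)\le2$. Write $\psi_A(y)=A^2\psi(y/A)$, so that $-\frac\kappa2I\le\nabla^2\psi_A\le2I$.

Let $u$ be a solution with $\|u\|_2=\|Q\|_2$ and energy $E_0$. Define $\la=\la(t)>0$ by
\begin{equation}\label{scale}
\int\psi(x/\la^{1-\kappa})\,|u(t,x)|^2\,dx=m\la^{2\kappa}.
\end{equation}
The left side is positive and non-increasing in $\la$, so this defines a unique $C^1$ function. Set
$$
A=\la^{-\kappa},\qquad v=\la^{N/2}u(t,\la\,\cdot),\qquad\frac{ds}{dt}=\frac1{\la^2},\qquad\beta=\frac1m\Im\int\nabla\psi_A\cdot\nabla v\,\bar v .
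$$
Then \eqref{scale} says that $\int\psi_A|v|^2=m$. Finally, let
$$
W=e^{-i\gamma-i\beta\psi_A/4}v=Q+P_\la+\eps,
$$
where $\gamma$ is chosen so that $\int WQ>0$. In the next three lemmas we work on a time interval where
\begin{equation}\label{boot}
\la\le\la_0,\qquad\|\eps\|\le\la^{1+\kappa/4},
\end{equation}
and we assume that $\beta>0$ at its left endpoint. The number $\la_0$ is small and the implicit constants do not depend on it. On such an interval $\beta$ and $\gamma$ are $C^1$. The quantity to be controlled is
$$
\HH=\la^2E_0-a(\la)-\frac m8\beta^2 .
$$

\begin{lemma}\label{L41}
We have $\Pi(\eps)\lesssim\la^{2-2\kappa}$, $\beta>0$, $\beta^2\simeq\la^2E_0-a(\la)$, and
\begin{gather}
\HH=\tfrac12\B(\eps)+O(\la^{2+\kappa}),\qquad\la_s/\la=\beta\big(1+O(\la^{2-2\kappa})\big),\label{HB}\\
\int_{|y|>A}|\nabla v|^2\le2\HH+C\la^{2+\kappa}.\label{outer}
\end{gather}
\end{lemma}
\begin{proof}
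We have $\|W-Q\|\lesssim\la$. Expanding $\|W\|_2^2=\|Q\|_2^2$ and $\int\psi_A|W|^2=m$, and using $(\eps,iQ)=0$, we get $\Pi(\eps)\lesssim A^2\la^2$. By \eqref{PZ}, $\|W\|_{H^1(|y|>A)}\lesssim\la$. The functions $|\nabla\psi_A|^2-4\psi_A$ and $y\cdot\nabla\psi_A-2\psi_A$ are $O(A^2)$ and vanish on $|y|\le A$. Therefore
\begin{equation}\label{mom}
\int|\nabla\psi_A|^2|v|^2=4m+O(A^2\la^2),\qquad\int y\cdot\nabla\psi_A|v|^2=2m+O(A^2\la^2).
\end{equation}
It follows that
$$
S_\la(W)=\E_\la(v)-\frac{m\beta^2}4+\frac{\beta^2}{32}\int|\nabla\psi_A|^2|v|^2=\la^2E_0-\frac m8\beta^2\big(1+O(A^2\la^2)\big).
$$
Comparison with \eqref{expS} gives first $\beta^2\lesssim\la$ and then the first part of \eqref{HB}. In particular $|\HH|\lesssim\la^{2+\kappa/2}$, so $\beta^2\simeq\la^2E_0-a(\la)$ by \eqref{gap}. Thus $\beta$ never vanishes and stays positive. Differentiating \eqref{scale}, we find
$$
2m\beta=\frac{\la_s}\la\Big((1-\kappa)\int y\cdot\nabla\psi_A|v|^2+2\kappa m\Big),
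$$
and \eqref{mom} gives the second part of \eqref{HB}.

Now apply Lemma \ref{Lcoer} to $\chi(y/A)\eps$:
$$
-C\la^{4-4\kappa}\le\B\big(\chi(\cdot/A)\eps\big)\le\B(\eps)-\int_{|y|>A}|\nabla\eps|^2+CA^{-1}\la^2 .
$$
Since $|\nabla\psi_A|\lesssim A$, we also have $\|\nabla v\|_{L^2(|y|>A)}\le\|\nabla\eps\|_{L^2(|y|>A)}+C\la^{3/2-\kappa}$. These two bounds and \eqref{HB} prove \eqref{outer}.
\end{proof}

\begin{lemma}\label{L42}
We have $|\beta_s|\lesssim\la^{1/2}\beta$ and
\begin{equation}\label{Hs}
\HH_s\le\beta\Big[\big(2+\tfrac\kappa2\big)\HH-(DF,\eps)+C\la^{2+\kappa}\Big].
\end{equation}
\end{lemma}
\begin{proof}
Note that $m\beta=\mathcal M_\Psi$ with $\Psi=\psi_R$ and $R=\la^{1-\kappa}$. The time dependence of $R$ contributes to $m\beta_s$ the term
$$
\frac{R_s}R\Im\int\nabla(2\psi_A-y\cdot\nabla\psi_A)\cdot\nabla v\,\bar v=O\big(\beta A\|v\|_{H^1(|y|>A)}^2\big)=O(\la^{5/2-\kappa}).
$$
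We rescale \eqref{virial} and use $2Np+4b=8$ and
$$
\int_{|y|>A}\big(A^{-2}|v|^2+|y|^{-b}|v|^\sigma\big)\lesssim\la^{2+\kappa}.
$$
The term containing $\nabla k$ is given by \eqref{exph} with $h=\frac12\nabla\psi_A\cdot\nabla K_\la$. The result is
\begin{equation}\label{bs}
m\beta_s=8\la^2E_0-4Da+4(DF,\eps)-\mathcal K+O(\la^{2+\kappa}),\qquad\mathcal K=2\int(2I-\nabla^2\psi_A)(\nabla v,\nabla\bar v).
\end{equation}
By the choice of $\psi$ and \eqref{outer}, $0\le\mathcal K\le(8+2\kappa)\HH+C\la^{2+\kappa}$. Since
$$
\HH_s=\frac{\la_s}\la(2\la^2E_0-Da)-\frac m4\beta\beta_s
$$
and $|Da|\lesssim\la$, \eqref{Hs} follows from \eqref{HB} and \eqref{bs}.

By \eqref{bs}, $|\beta_s|\lesssim\la^2+|Da_1|$. Because $E_*<\infty$, there is $E_1$ such that $g(\la)=E_1\la^2-a_1(\la)\ge0$ for all small $\la$. Moreover $g=\la^2E_0-a+O(\la^2)\lesssim\beta^2$ and $|D^2g|\lesssim\la$. Taylor's formula in $\log\la$ gives
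$$
0\le g+\theta\,Dg+C\la\theta^2\qquad\text{for }|\theta|\le1 .
$$
Taking $\theta=\pm c\beta\la^{-1/2}$ we obtain $|Dg|\lesssim\la^{1/2}\beta$ (this is Glaeser's inequality). Since $\la\lesssim\beta$, the bound on $\beta_s$ follows.
\end{proof}

The term $(DF,\eps)$ in \eqref{Hs} is too large to be treated as an error, but it is almost a time derivative.

\begin{lemma}\label{L43}
The quantity $\CC=(W,iZ)$ satisfies $|\CC|\lesssim\la^2$ and $\CC_s=-(DF,\eps)+O(\la^{2+\kappa})$.
\end{lemma}
\begin{proof}
The first bound holds because $\CC=(\Im\eps,Z)$. From \eqref{PVI},
\begin{equation}\label{Weq}
W_s=-iS_\la'(W)-i(\gamma_s-1)W-i\vartheta|y|^2W+\Big(\frac{\la_s}\la-\beta\Big)\Lambda W+G,\qquad
\vartheta=\frac14\Big(\beta_s+\beta^2-2\beta\frac{\la_s}\la\Big),
\end{equation}
where $G$ vanishes on $|y|<A$ and $|G|\lesssim|y|^2(|W|+|\nabla W|)$. The pairings of $G$ with $iQ$ and $iZ$ are $O(e^{-cA})$. By the previous lemmas, $|\vartheta|\lesssim\la$ and $|\la_s/\la-\beta|\lesssim\la^2$. Pairing \eqref{Weq} with $iQ$ gives $|\gamma_s-1|\lesssim\la$.

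Now pair \eqref{Weq} with $iZ$. Since $Z\in\mathcal O$, both $(W,Z)$ and $(|y|^2W,Z)$ are $O(\la^2)$. Hence
$$
(W_s,iZ)=-(S_\la'(W),Z)+O(\la^3).
$$
Also $(W,iZ_s)=\frac{\la_s}\la(\Im\eps,DZ)=O(\la^{5/2})$. We conclude by \eqref{expZ}.
\end{proof}

\begin{prop}\label{Punif}
There is $\la_0>0$ with the following property. For every small $\mu>0$ there is a solution with $\|u\|_2=\|Q\|_2$ and energy $E_0$ along which $\la$ increases from $\mu$ to $\la_0$, and
\begin{equation}\label{unif}
\|\eps\|\lesssim\la^{1+\kappa/2},\qquad0<\beta\lesssim\la^{1/2},\qquad\la_t=(1+o(1))\sqrt{\tfrac8m(E_0-\ee(\la))}.
\end{equation}
Here $o(1)\to0$ as $\la\to0$, and all bounds are uniform in $\mu$.
\end{prop}
\begin{proof}
Let $A=\mu^{-\kappa}$ and $W^0=Q+P_\mu+\alpha_1Q+\alpha_2|y|^2Q$ with $\alpha_j\in\R$. When $\alpha_1=\alpha_2=0$, the equations
$$
\|W^0\|_2^2=\|Q\|_2^2,\qquad\int\psi_A(W^0)^2=m
$$
hold up to $O(\mu^2)$. Their Jacobian in $(\alpha_1,\alpha_2)$ tends to twice the Gram matrix of $Q$ and $|y|^2Q$. So they can be solved exactly with $\alpha_j=O(\mu^2)$. Take as initial datum $u^0=\mu^{-N/2}(e^{i\beta^0\psi_A/4}W^0)(\cdot/\mu)$. By \eqref{expS},
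$$
\mu^2E[u^0]=a(\mu)+O(\mu^{2+q})+\frac{(\beta^0)^2}{32}\int|\nabla\psi_A|^2(W^0)^2 .
$$
By \eqref{gap} we can choose $0<\beta^0\lesssim\mu^{1/2}$ so that $E[u^0]=E_0$. For this datum $\la=\mu$, $\beta=\beta^0(1+O(e^{-cA}))$, and $\|\eps\|\lesssim\mu^2$.

Consider the maximal forward interval on which \eqref{boot} holds. There $\la$ is increasing. Put $\tilde\HH=\HH-\beta\CC=\HH+O(\la^{5/2})$. We have $|\beta_s\CC|\lesssim\beta\la^{5/2}$, so Lemmas \ref{L41}-\ref{L43} give
$$
\la\frac{d\tilde\HH}{d\la}\le\big(2+\tfrac\kappa2\big)\tilde\HH+C\la^{2+\kappa},\qquad\text{that is,}\qquad
\frac d{d\la}\big(\la^{-2-\kappa/2}\tilde\HH\big)\le C\la^{\kappa/2-1}.
$$
Initially $\tilde\HH=O(\mu^{2+\kappa})$. Integrating, we get $\tilde\HH\le C\la^{2+\kappa}$. By \eqref{HB} and Lemma \ref{Lcoer}, $\|\eps\|^2\lesssim\la^{2+\kappa}$, which strictly improves \eqref{boot} if $\la_0$ is small.

The formula for $\la_t=\la^{-1}(\la_s/\la)$ follows from \eqref{HB}, \eqref{gap} and \eqref{ae}. In particular $\la_t\gtrsim1$. The $H^1$ norm of $u$ is $O(1/\mu)$ on the interval, so the solution exists until $\la$ reaches $\la_0$.
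\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}-(ii)]
Let $\mathcal T(\la)=\int_0^\la\sqrt{m/(8(E_0-\ee(\mu)))}\,d\mu$. Take $\mu_n\to0$, and let $u_n$ be the solutions of Proposition \ref{Punif}, started at the times $t_n=\mathcal T(\mu_n)\to0$. Then $\frac d{dt}\mathcal T(\la_n)=1+o(1)$. Reducing $\la_0$, we may assume that this derivative lies in $[1/2,2]$. So $u_n$ satisfies \eqref{unif} on $[t_n,t_*]$, where $t_*=\mathcal T(\la_0)/2$, and $\mathcal T(\la_n(t))=(1+o(1))t$ as $t\to0$, uniformly in $n$.

On compact subsets of $(0,t_*]$, the $\la_n$ are bounded below and uniformly Lipschitz, and the $u_n$ are bounded in $H^1$ and uniformly Lipschitz in $H^{-1}$. Along a subsequence, $\la_n(t)\to\la(t)$ and $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t\in(0,t_*]$. The convergence is strong in $X$, so $u\in L^\infty_{\rm loc}H^1$ solves the equation. By uniqueness it is a strong solution, with constant mass and energy.

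Fix $t$. Along a further subsequence, $\beta_n(t)$ and $e^{i\gamma_n(t)}$ converge. Then $u_n(t)$ is the sum of a profile converging strongly in $H^1$ and a remainder $r_n$ with $\|r_n\|\lesssim\la_n(t)^{\kappa/2}$. If $r$ is the weak limit of $r_n$, then
$$
\|Q\|_2^2-\|u(t)\|_2^2=\lim\|r_n-r\|_2^2,\qquad E_0-E[u(t)]=\tfrac12\lim\|\nabla(r_n-r)\|_2^2 .
$$
Both quantities are $O(\la(t)^\kappa)$ and independent of $t$, so both vanish. Passing to the limit in \eqref{unif} shows that $e^{-i\gamma}\la^{N/2}u(t,\la\,\cdot)\to Q$ in $H^1$ as $t\downarrow0$. The function $\bar u(T-t)$ is the required solution.

Finally, \eqref{crit} means $E_*<+\infty$, so the last assertion of the theorem follows from (i) and (ii).
\end{proof}

\section{Uniqueness of minimal mass blow-up solutions}\label{S5}

We now assume the hypotheses of Theorem \ref{T2}. Taylor's formula for $k$ gives \eqref{Esmooth}, and also
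\begin{equation}\label{asmooth}
a=E_*\la^2+O(\la^3),\qquad Da=2E_*\la^2+O(\la^3),\qquad P=\la\Phi_1+O(\la^2)\ \text{ in }H^1,
\end{equation}
where $\Phi_1=L_+^{-1}F_*$. Given a blow-up time $T$, we use the pseudo-conformal variables
\begin{equation}\label{pc}
\tau=T-t,\qquad s=1/\tau,\qquad u(t,x)=\tau^{-N/2}e^{-i|x|^2/4\tau}w(s,x/\tau).
\end{equation}
In these variables \eqref{PVI} becomes $iw_s=\E_{1/s}'(w)$. We write $Q^\ell=\ell^{-N/2}Q(\cdot/\ell)$.

We begin with a family of approximate solutions. The expansion is in the spirit of \cite{RS11,LMR16}.

\begin{lemma}\label{Lapp}
Let $n\ge6$ and let $J\subset(0,\infty)$ be compact. There are functions $U(s,\ell)\in H^1$ and $\omega(s,\ell)\in\R$, smooth in $(s,\ell)$ for $s$ large and $\ell\in J$, with the following properties. Put $Y=\partial_\ell U$ and $\RR=iU_s-\E_{1/s}'(U)-\omega U$.
\begin{itemize}
\item[(i)] $|U-Q^\ell|\le\frac12Q^\ell$ and $|U_s|\lesssim s^{-2}\jy^jQ^\ell$ for some $j$.
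\item[(ii)] $\|U-Q^\ell\|+\|Y-\partial_\ell Q^\ell\|+|\omega-\ell^{-2}|+|\omega_\ell+2\ell^{-3}|\lesssim s^{-1}$ and $\|U_s\|+\|Y_s\|+|\omega_s|\lesssim s^{-2}$.
\item[(iii)] $\RR,\RR_s,\RR_\ell,\RR_{s\ell}$ are $O(s^{-n})$ in $H^{-1}$. The function $\|U\|_2^2-\|Q\|_2^2$ and its first derivatives are $O(s^{-n})$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: a formal solution.} We look for
$$
u=e^{i\gamma}\la^{-N/2}e^{-i\rho|x|^2/4\la}\Phi(\la,x/\la),\qquad\la_t=-\rho(\la),\qquad\gamma_t=\la^{-2}.
$$
By the computation leading to \eqref{Weq}, the equation becomes
\begin{equation}\label{formal}
S_\la'(\Phi)+\tfrac14\la^3\rho\rho'|y|^2\Phi+i\la^2\rho\,\partial_\la\Phi=0 .
\end{equation}
We solve it, together with $\|\Phi\|_2^2=\|Q\|_2^2$, by formal series $\Phi=Q+\sum_{j\ge1}\la^j\Phi_j$ and $\rho=\ell+\sum_{j\ge1}\la^j\rho_j$, with $\Phi_j\in\Y$ and $\rho_j\in\R$. Here $K_\la$ is replaced by its Taylor series, and $f(\Phi)=Q^{p+1}f(\Phi/Q)$ is expanded around $\Phi/Q=1$. The coefficient of $\la^j$ in \eqref{formal} is
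$$
L_+\Re\Phi_j+iL_-\Im\Phi_j+G_j,
$$
where $G_j\in\Y+|y|^{-b}\Y$ depends only on $\Phi_1,\dots,\Phi_{j-1}$ and $\ell,\rho_1,\dots,\rho_{j-2}$. Let $M_j$ be the coefficient of $\la^j$ in $\|\Phi\|_2^2$.

For $j=1$ we take the real odd function $\Phi_1=L_+^{-1}F_*$. For $j=2$ we take $\Re\Phi_2=-L_+^{-1}\Re G_2$ and solve $L_-\Im\Phi_2=-\ell\Phi_1$, which is possible by parity. We claim that $M_1=M_2=0$. Let $\tilde\Phi=Q+\la\Phi_1+\la^2\Re\Phi_2$ and $d(\la)=S_\la(\tilde\Phi)$. Then $S_\la'(\tilde\Phi)=O(\la^3)$, and $d=O(\la^2)$ by parity. By scaling,
$$
(S_\la'(\tilde\Phi),\Lambda\tilde\Phi)=2\E_\la(\tilde\Phi)-(D\E_\la)(\tilde\Phi),
$$
while $Dd=(D\E_\la)(\tilde\Phi)+O(\la^3)$. Hence $\|\tilde\Phi\|_2^2-\|Q\|_2^2=2d-Dd+O(\la^3)=O(\la^3)$, as claimed.

Let $j\ge3$, and suppose that the equations of lower order are solved with $M_1=\dots=M_{j-1}=0$. Since $\Phi_1$ is real, $\rho_{j-2}$ enters $\Re G_j$ only through the term $\frac14(j-2)\ell\rho_{j-2}|y|^2Q$. By \eqref{alg}, $(L_+^{-1}|y|^2Q,Q)=m/2$. So we can choose $\rho_{j-2}$ such that $\Re\Phi_j=-L_+^{-1}\Re G_j$ gives $M_j=0$.

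For any $\Phi$, the pairing of the left side of \eqref{formal} with $i\Phi$ equals $\frac12\la^2\rho\,\partial_\la\|\Phi\|_2^2$. Apply this to $\Phi$ truncated at order $j-1$. The coefficient of $\la^j$ gives $(\Im G_j,Q)=0$, so we can solve for $\Im\Phi_j\perp Q$. By Lemma \ref{Ldecay}, $\Phi_j\in\Y$. It is a finite sum of fixed elements of $\Y$ multiplied by powers of $\ell$.

\emph{Step 2: change of variables and truncation.} Let $\la=\ell\tau+\cdots$ be the formal solution of $d\la/d\tau=\rho(\la)$, and let $\nu=\la/\tau$. In the variables \eqref{pc} the formal solution is $e^{i\gamma}$ times
$$
\nu^{-N/2}e^{i\tau(1-\rho/\nu)|y|^2/4}\Phi(\la,y/\nu)=Q^\ell+\sum_{j\ge1}\tau^jU_j,\qquad\text{with}\quad\gamma_s=\nu^{-2}=\ell^{-2}+\sum_{j\ge1}\tau^j\omega_j .
$$
Each $U_j$ is a finite sum of terms $\ell^\alpha g(y/\ell)$ with $g\in\Y$. Set
$$
U=Q^\ell+\chi(s^{-\delta}y)\sum_{j=1}^ns^{-j}U_j,\qquad\omega=\ell^{-2}+\sum_{j=1}^ns^{-j}\omega_j .
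$$
If $\delta\in(0,1)$ is small and $s$ is large, then $\sum_{j\le n}s^{-j}|U_j|\le\frac12Q^\ell$ on $|y|\le s^\delta$. This gives (i) and (ii).

On $|y|\le s^\delta/2$, the function $k(\tau y)f(Q^\ell+\sum_{j\le n}\tau^jU_j)$ is smooth in $\tau\in[0,1/s]$ and in $\ell$. Each of its derivatives is bounded by $(Q^\ell)^{p+1}$ times a power of $\jy$. So Taylor's formula in $\tau$ and the formal equation give the bounds in (iii) on this region. On $|y|\ge s^\delta/2$ all the terms are $O(e^{-cs^\delta})$ in $L^2$, and only one derivative of $k$ is needed. The mass is treated in the same way.
\end{proof}

Next we identify the blow-up rate of an arbitrary minimal mass blow-up solution.

\begin{prop}\label{Prate}
Let $u$ be a minimal mass blow-up solution with energy $E_0$ and blow-up time $T$. Then $E_0>E_*$, $|x|u(t)\in L^2$ for $t$ near $T$, and
$$
\inf_{\gamma\in\R}\|w(s)-e^{i\gamma}Q^\ell\|\lesssim s^{-q/2},\qquad\text{where }\ \ell=\sqrt{8(E_0-E_*)/m}.
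$$
\end{prop}
\begin{proof}
For $t$ near $T$ we decompose $u$ by Lemma \ref{Lmod}. In Steps 1--3 the subscript $s$ refers to the rescaled time of that lemma. By \eqref{barrier}, \eqref{modest} and \eqref{asmooth},
$$
E_0\ge E_*,\qquad\|\eps\|\lesssim\la,\qquad\Pi(\eps)\lesssim\la^2,\qquad|\la_t|\lesssim1,\qquad\la\lesssim\tau .
$$

\emph{Step 1: $E_0>E_*$.} Let $\Phi^1=Q+\la\chi(\la^\delta y)\Phi_1$ with $\delta>0$ small. As in the proof of Lemma \ref{Lapp}, $\|S_\la'(\Phi^1)\|_{H^{-1}}\lesssim\la^2$, and $S_\la(\Phi^1)$ has an asymptotic expansion in powers of $\la$. The coefficient of $\la^j$ in the integrand has the parity of $j$, so odd powers do not occur. By \eqref{expS} and \eqref{asmooth}, $S_\la(\Phi^1)=E_*\la^2+O(\la^4)$.

Put $\eta=v-\Phi^1$, so that $\|\eta\|\lesssim\la$ and $\Pi(\eta)\lesssim\la^2$. Taylor's formula at $\Phi^1$ and Lemma \ref{Lcoer} give
$$
\la^2E_0=S_\la(v)\ge\la^2E_*+c\|\eta\|^2-C\la^4 .
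$$
If $E_0=E_*$, then $\|\Im v\|\le\|\eta\|\lesssim\la^2$, and \eqref{modest} gives $|\la_t|\lesssim\la$. This is impossible, because $\la\to0$ in finite time. Hence $\Theta:=E_0-E_*>0$.

\emph{Step 2: finite variance.} We use the argument of Banica \cite{Ba04}. By \eqref{GN}, $\E_0(e^{i\alpha\psi_R}u)\ge0$ for all $\alpha\in\R$. Since $|\nabla\psi_R|^2\lesssim\psi_R$ and $\E_0(u)=\la^{-2}S_0(v)\lesssim1$, this gives
$$
\Big|\frac d{dt}\int\psi_R|u|^2\Big|^2\le8\,\E_0(u)\int|\nabla\psi_R|^2|u|^2\lesssim\int\psi_R|u|^2,
$$
uniformly in $R$. For fixed $R$ we have $\int\psi_R|u|^2\to0$ as $t\to T$. Integrating and letting $R\to\infty$, we find that $V(t)=\int|x|^2|u|^2$ satisfies $V\lesssim\tau^2$ and $|V'|\lesssim\tau$. By (H2) we may let $R\to\infty$ in \eqref{virial}, which yields
\begin{equation}\label{Vpp}
V''=16E_0+\frac8\sigma\int x\cdot\nabla k\,|x|^{-b}|u|^\sigma .
\end{equation}

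\emph{Step 3: asymptotics of the variance.} By \eqref{Vpp}, \eqref{exph} and \eqref{asmooth},
$$
V''=16\Theta+8\la^{-2}(DF,\eps)+O(\la^q).
$$
Let $\CC=(v,iZ)=O(\la^2)$, and pair \eqref{veq} with $iZ$. The terms $(\gamma_s-1)(v,Z)$, $\frac{\la_s}\la(\Lambda v,iZ)$ and $(v,iZ_s)$ are $O(\la^3)$. So \eqref{expZ} gives $\CC_t=-\la^{-2}(DF,\eps)+O(\la^q)$. Thus $(V'+8\CC)_t=16\Theta+O(\tau^q)$, and
\begin{equation}\label{Vas}
V'=-16\Theta\tau+O(\tau^{1+q}),\qquad V=8\Theta\tau^2+O(\tau^{2+q}).
\end{equation}

\emph{Step 4: convergence of $w$.} From now on $s=1/\tau$. The function $\tilde u=e^{i|x|^2/4\tau}u$ satisfies $\|\nabla\tilde u\|_2=\|\nabla u\|_2+O(1)$ and
\begin{equation}\label{Etilde}
E[\tilde u]=E_0+\frac{V'}{8\tau}+\frac V{8\tau^2}=E_*+O(\tau^q).
\end{equation}
Decompose $\tilde u$ by Lemma \ref{Lmod}, with parameters $\tilde\la\lesssim\tau$, $\tilde\gamma$ and $\tilde\eps$. By \eqref{barrier}, $\|\tilde\eps\|\lesssim\tilde\la\tau^{q/2}$. With $\nu=\tilde\la/\tau\lesssim1$ we have
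$$
e^{-i\tilde\gamma}w=w_0+r,\qquad w_0=\nu^{-N/2}(Q+P_{\tilde\la})(\cdot/\nu),\qquad r=\nu^{-N/2}\tilde\eps(\cdot/\nu),\qquad\|r\|\lesssim s^{-1-q/2}.
$$
Since $iw_s=\E_{1/s}'(w)$, the function $Q+P_{\tilde\la}+\tilde\eps$ satisfies an equation of the form \eqref{veq}, with $S_{\tilde\la}$, scale $\nu$ and time element $ds/\nu^2$. As in \eqref{modest}, $|\nu\nu_s|\lesssim\|\tilde\eps\|\lesssim\nu s^{-1-q/2}$. Hence $\nu=\ell+O(s^{-q/2})$ for some $\ell\ge0$.

It remains to identify $\ell$. Since $w_0$ is real and $|\nabla\psi_R|\le2|y|$,
$$
\Big|\frac d{ds}\int\psi_R|w|^2\Big|\lesssim\||y|w\|_2\|\nabla r\|_2+\||y|\nabla w_0\|_2\|r\|_2\lesssim s^{-1-q/2},
$$
uniformly in $R$. For fixed $R$, $\int\psi_R|w|^2\to\int\psi_R(\ell y)Q^2$ as $s\to\infty$. Integrating from $s$ to $\infty$ and letting $R\to\infty$, we get $\||y|w(s)\|_2^2=m\ell^2+O(s^{-q/2})$. On the other hand, $\||y|w\|_2^2=V/\tau^2\to8\Theta$ by \eqref{Vas}. So $m\ell^2=8\Theta>0$, and the proposition follows.
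\end{proof}

From now on $\ell$ is the number in Proposition \ref{Prate}, and $J$ is a compact neighborhood of it. We write $\E=\E_{1/s}$ and $\Sc=\E+\frac\omega2\|\cdot\|_2^2$, so that $iU_s=\Sc'(U)+\RR$. The explicit $s$-derivative of $\E$ is
$$
\dot\E(w)=\frac1{\sigma s}\int(x\cdot\nabla k)(y/s)\,|y|^{-b}|w|^\sigma .
$$
Since $\E(w)=\tau^2E[\tilde u]$, \eqref{Vpp} and the first equality in \eqref{Etilde} show that $\frac d{ds}\E(w(s))=\dot\E(w(s))$. We call $\eps$ \emph{admissible} if $(\eps,iQ^\ell)=(\eps,|y|^2Q^\ell)=0$. Note that $(\partial_\ell Q^\ell,|y|^2Q^\ell)=m\ell\ne0$.

\begin{prop}\label{Pall}
Let $u$ be as in Proposition \ref{Prate}, let $U,\omega$ be as in Lemma \ref{Lapp}, and put $\alpha=(n-5)/2$. Fix a primitive $\Omega(s)$ of $\omega(s,\ell)$. Then there is $\gamma_\infty\in\R$ such that
$$
\|e^{-i\gamma_\infty-i\Omega(s)}w(s)-U(s,\ell)\|\lesssim s^{-\alpha}.
$$
\end{prop}
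\begin{proof}
By Proposition \ref{Prate} and the implicit function theorem, for large $s$ we can write
$$
w=e^{i\gamma(s)}W,\qquad W=U(s,l(s))+\eps,\qquad\eps\text{ admissible},\qquad\|\eps\|+|l(s)-\ell|\lesssim s^{-q/2}.
$$
In this proof $U$, $Y$, $\omega$, $\RR$ and their partial derivatives are evaluated at $(s,l(s))$. With $\Gamma=\gamma_s-\omega$,
\begin{equation}\label{epseq}
\eps_s=-i\big(\Sc'(W)-\Sc'(U)\big)+i\RR-i\Gamma W-l_sY .
\end{equation}
Pairing with $iQ^\ell$ and $|y|^2Q^\ell$ gives $|\Gamma|+|l_s|\lesssim\|\eps\|+s^{-n}$. The mass constraint gives $2(U,\eps)=-\|\eps\|_2^2+O(s^{-n})$. Consider
$$
\mathcal I=\E(W)-\E(U)-(iU_s,\eps)=\Sc(W)-\Sc(U)-(\Sc'(U),\eps)+O(s^{-n}).
$$
By Lemma \ref{Lcoer}, rescaled to $Q^\ell$, we have $\|\eps\|^2\lesssim\mathcal I+Cs^{-n}$. Also $\mathcal I\to0$ as $s\to\infty$.

To differentiate $\mathcal I$ we use the following identities, which come from Lemma \ref{Lapp}-(iii) and \eqref{epseq}:
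\begin{align*}
\tfrac d{ds}\E(U)&=\dot\E(U)+l_s(iU_s,Y)+O(s^{-n}),\\
\tfrac d{ds}(iU_s)&=\Sc''(U)U_s+\dot\E'(U)+\omega_sU+\RR_s+l_s\,iY_s,\\
(iU_s,\eps_s)&=-\big(U_s,\Sc'(W)-\Sc'(U)\big)-\Gamma(U_s,\eps)-l_s(iU_s,Y)+O(s^{-n}).
\end{align*}
The terms $l_s(iU_s,Y)$ cancel, and we obtain
\begin{align*}
\mathcal I_s={}&\big[\dot\E(W)-\dot\E(U)-(\dot\E'(U),\eps)\big]+\big(U_s,\Sc'(W)-\Sc'(U)-\Sc''(U)\eps\big)\\
&-\omega_s(U,\eps)+\Gamma(U_s,\eps)-l_s(iY_s,\eps)+O(s^{-n}).
\end{align*}
The second line is $O(s^{-2}\|\eps\|^2+s^{-n})$. Since $|x\cdot\nabla k|\lesssim\min\{1,|x|\}$, the bracket is $O(s^{-2}\|\eps\|^2+s^{-1}\|\eps\|^\sigma)$. For the remaining term, distinguishing the cases $|\eps|\le|U|/2$ and $|\eps|>|U|/2$ gives
$$
|U|\,\big|f(U+\eps)-f(U)-f'(U)\eps\big|\lesssim|U|^p|\eps|^2+|U|^q|\eps|^{2+p-q}.
$$
By Lemma \ref{Lapp}-(i) and H\"older's inequality, that term is $O(s^{-2}\|\eps\|^2)$. Altogether,
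$$
|\mathcal I_s|\lesssim s^{-1-q^2/2}\|\eps\|^2+s^{-n}.
$$
Integrating from $s$ to $\infty$ and absorbing, we get $\sup_{s'\ge s}\|\eps(s')\|^2\lesssim s^{1-n}$. Therefore $|\Gamma|+|l_s|\lesssim s^{-\alpha-2}$. It follows that $|l-\ell|+|\gamma_s-\Omega_s|\lesssim s^{-\alpha-1}$, and one more integration concludes the proof.
\end{proof}

It remains to study the linearized equation
\begin{equation}\label{lin}
iz_s=H(s)z,\qquad H(s)=\Sc''(U(s,\ell))=-\Delta+\omega-k(y/s)|y|^{-b}f'(U).
\end{equation}
The last term of $H$ is uniformly bounded from $X$ to $X^*$. Since $\sigma>2$, \eqref{stri} applied on short subintervals shows that \eqref{lin} defines a real-linear propagator $\mathcal U(s,s')$ on $L^2$. It also shows that a solution of $iz_s=Hz+g$ on an interval $I\ni s'$ of length one satisfies
\begin{equation}\label{stri2}
\|z\|_{L^\infty_IL^2}+\|z\|_{L^\sigma_IX}\lesssim\|z(s')\|_2+\|g\|_{L^{\sigma'}_IX^*}.
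\end{equation}
By Lemma \ref{Lapp}, $H:H^1\to H^{-1}$ is symmetric and $C^1$ in $s$, with $\|H_s\|\lesssim s^{-2}$. The standard regularization argument \cite[Section 3.3]{Ca03} shows that $H^1$ data give solutions in $C(H^1)\cap C^1(H^{-1})$, with $\frac d{ds}(Hz,z)=(H_sz,z)$.

\begin{lemma}\label{Llin}
There is $C_1>0$, independent of $n$, such that for $s,s'\ge s_0(n)$,
$$
\|\mathcal U(s,s')\|_{L^2\to L^2}\lesssim\max\{s,s'\}^{C_1}.
$$
\end{lemma}
\begin{proof}
Differentiating the equation of $U$ in the phase and in $\ell$ gives
\begin{equation}\label{kern}
H(iU)=-U_s-i\RR,\qquad HY=iY_s-\omega_\ell U-\RR_\ell .
\end{equation}
Let $z$ be an $H^1$ solution of \eqref{lin}. Write $z=c_1iU+c_2Y+\xi$ with $c_j\in\R$ and $\xi$ admissible. Put
$$
\mu=(z,U),\qquad r=ic_1\RR+c_2\RR_\ell,\qquad\Gamma=\dot c_1-\omega_\ell c_2,\qquad\mathcal N^2=\|\xi\|^2+s^2\mu^2+s^{-2}c_2^2+s^{-4}c_1^2 .
$$
Then $s^{-1}\mathcal N\lesssim\|z\|\lesssim s^2\mathcal N$. By \eqref{kern},
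$$
\xi_s=-i(H\xi-r)-i\Gamma U-\dot c_2Y,\qquad\mu_s=-(z,i\RR)=O(s^{2-n}\mathcal N).
$$
Pairing the first equation with $iQ^\ell$ and $|y|^2Q^\ell$, we get $|\Gamma|+|\dot c_2|\lesssim\mathcal N$, and hence $|\dot c_1|\lesssim s\mathcal N$. Thus $r$ and $r_s$ are $O(s^{2-n}\mathcal N)$ in $H^{-1}$. Also $(\xi,U)=\mu+O(s^{1-n}\mathcal N)$. By Lemma \ref{Lcoer}, for large $s$,
$$
\mathcal G:=\tfrac12(H\xi,\xi)-(r,\xi)+s^2\mu^2+s^{-2}c_2^2+s^{-4}c_1^2\simeq\mathcal N^2 .
$$
We have
$$
\frac d{ds}\Big[\tfrac12(H\xi,\xi)-(r,\xi)\Big]=\tfrac12(H_s\xi,\xi)-(r_s,\xi)-(H\xi-r,\,i\Gamma U+\dot c_2Y).
$$
To justify this, put $\varphi=z-\xi$. The bracket equals $\frac12(Hz,z)-(H\varphi+r,\xi)-\frac12(H\varphi,\varphi)$, and $H\varphi+r$ is $C^1$ with values in $H^1$ by \eqref{kern}.

Again by \eqref{kern}, $(H\xi,iU)=O(s^{-2}\mathcal N)$ and $(H\xi,Y)=-\omega_\ell\mu+O(s^{-2}\mathcal N)$, where $|\mu|\le\mathcal N/s$. The derivatives of the last three terms of $\mathcal G$ are $O(\mathcal N^2/s)$. Therefore
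$$
|\mathcal G_s|\le C_0\,\mathcal G/s\qquad\text{for }s\ge s_0(n).
$$
The constant $C_0$ is determined by the limits of $U$, $Y$, $\omega_\ell$ and $H$ as $s\to\infty$, since every term that depends on $n$ carries an extra negative power of $s$. These limits do not depend on $n$, so neither does $C_0$. This proves the stated bound with $H^1$ in place of $L^2$ and $C_1=C_0+3$, in both time directions.

For two $H^1$ solutions $z,\tilde z$, the quantity $(iz,\tilde z)$ is constant. By duality, the same bound holds on $H^{-1}$. Interpolation gives it on $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Existence follows from Theorem \ref{T1}. The inequality $E_0>E_*$ and the blow-up rate follow from Proposition \ref{Prate}. Let $u_1,u_2$ be two minimal mass blow-up solutions with the same $E_0$ and $T$, hence with the same $\ell$. Choose $n$ so large that $q\alpha>C_1+1$, where $\alpha=(n-5)/2$.

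By Proposition \ref{Pall}, after multiplying each $u_j$ by a constant phase, the functions $W_j=e^{-i\Omega}w_j$ solve $i\partial_sW_j=\Sc'(W_j)$ and satisfy $\|W_j-U\|\lesssim s^{-\alpha}$. By \eqref{holder}, their difference $z=W_1-W_2$ satisfies
$$
iz_s=Hz+g,\qquad\|g\|_{X^*}\lesssim s^{-q\alpha}\|z\|_X .
$$
For a large integer $j$, apply \eqref{stri2} on $I=[j,j+1]$. After absorbing $g$ we get $\|z\|_{L^\sigma_IX}\lesssim\|z(j+1)\|_2$. Applying \eqref{stri2} again, now to $z-\mathcal U(\cdot,j+1)z(j+1)$, we find
$$
z(j)=\mathcal U(j,j+1)z(j+1)+r_j,\qquad\|r_j\|_2\lesssim j^{-q\alpha}\|z(j+1)\|_2 .
$$
Iterating,
$$
z(j)=\mathcal U(j,j')z(j')+\sum_{h=j}^{j'-1}\mathcal U(j,h)r_h .
$$
By Lemma \ref{Llin} the first term is $O((j')^{C_1-\alpha})$ in $L^2$, which tends to zero as $j'\to\infty$. Hence
$$
\sup_{h\ge j}\|z(h)\|_2\lesssim j^{C_1+1-q\alpha}\sup_{h\ge j}\|z(h)\|_2 .
$$
So $z(j)=0$ for large $j$, and $u_1=u_2$ by uniqueness for \eqref{PVI}.
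\end{proof}

\end{document}
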